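\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Av}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}

\title{The growth rates that force strong sweeping out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence $(a_n)$ of positive integers is strong sweeping out if every aperiodic system contains sets of arbitrarily small measure whose ergodic averages along $(a_n)$ have upper limit $1$ and lower limit $0$ almost everywhere. Mondal, Roy and Wierdl proved this property when $a_{n+1}/a_n\ge 1+(\log\log n)^{-1+\eta}$. We find the exact condition. For nonincreasing $(\delta_n)$, the inequality $a_{n+1}/a_n\ge 1+\delta_n$ forces strong sweeping out if and only if $\sum_n \frac{\delta_n}{n\log(1/\delta_n)}=\infty$. In particular, $\delta_n=1/\log n$ is enough. If the series converges, some sequence satisfying the inequality is pointwise good for $L^2$. We also find the exact condition for divergence in $L^p$ for $1<p<2$.
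\end{abstract}

\tableofcontents

\section{Introduction and main results}

We write $[N]=\{1,\dots,N\}$. In a dynamical system $(X,\Sigma,\mu,T)$, the map $T$ is an invertible measure preserving transformation of a Lebesgue probability space. A \emph{rate} is a nonincreasing sequence $(\delta_n)$ in $(0,1/2]$. A sequence $(a_n)$ of positive integers \emph{has rate} $(\delta_n)$ if
\begin{equation}\label{eq:rate}
\frac{a_{n+1}}{a_n}\ge 1+\delta_n\qquad\text{for all large }n.
\end{equation}

Birkhoff's theorem can fail for the averages $\frac1N\sum_{n\in[N]}f(T^{a_n}x)$. The first example is due to Krengel \cite{K}. Bellow \cite{Be} showed that it fails in $L^p$, $p<\infty$, for every lacunary sequence, that is, every sequence with a constant rate. Akcoglu et al.\ \cite{ABJLRW} proved that for lacunary sequences it fails for indicator functions, with the largest possible oscillation. Mondal, Roy and Wierdl \cite{MRW} reached the same conclusion for the rates $(\log\log n)^{-1+\eta}$, $\eta>0$, and remarked that $(\log\log\log n)^{1+\eta}/\log\log n$ suffices. These appear to be the weakest growth conditions known so far. Our first theorem replaces them by a condition which will turn out to be necessary as well.

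\begin{thm}[Rates that force strong sweeping out]\label{thm:sso}
Suppose $(a_n)$ has a rate $(\delta_n)$ for which
\begin{equation}\label{eq:series}
\sum_{n}\frac{\delta_n}{n\log(1/\delta_n)}=\infty .
\end{equation}
Then $(a_n)$ is \emph{strong sweeping out}: for every aperiodic system and every $\epsilon>0$ there is a set $E$ with $\mu(E)<\epsilon$ such that, for almost every $x$,
\[
\limsup_{N\to\infty}\frac1N\sum_{n\in[N]}\one_E(T^{a_n}x)=1
\qquad\text{and}\qquad
\liminf_{N\to\infty}\frac1N\sum_{n\in[N]}\one_E(T^{a_n}x)=0 .
\]
\end{thm}

For example, $\lfloor e^{n/\log n}\rfloor$ is strong sweeping out. Condition \eqref{eq:series} holds for $\delta_n=1/\log n$, and even for $\delta_n=1/(\log n\,\log\log\log n)$.

\begin{defn}[Good and bad sequences]
Let $1\le p\le\infty$. The sequence $(a_n)$ is \emph{pointwise good} for $L^p$ if the averages along it converge a.e.\ for every system and every $f\in L^p$. It is \emph{pointwise bad} for $L^p$ if in every aperiodic system they diverge a.e.\ for some $f\in L^p$.
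\end{defn}

The paper \cite{MRW} ends with two problems: whether the rate $1/\log\log n$ forces strong sweeping out, and whether the rate $1/\log n$ forces a sequence to be pointwise bad for $L^2$. By Theorem~\ref{thm:sso}, both answers are yes.

In the other direction, Jones, Lacey and Wierdl \cite{JLW} constructed a sequence which is pointwise good for $L^2$ and has rate $(\log n)^{-1-\eta}$. The known explicit good sequences grow far more slowly. The first superpolynomial ones, $\lfloor \exp((\log n)^c)\rfloor$ with $1<c<8/7$, were found recently by Daskalakis, Mirek and Wierdl \cite{DMW}. Our second theorem produces a good sequence for every rate not covered by Theorem~\ref{thm:sso}.

\begin{thm}[The series condition is necessary]\label{thm:good}
If the series in \eqref{eq:series} converges, then there is a sequence with rate $(\delta_n)$ which is pointwise good for $L^2$. The averages along it have the same limit as the Birkhoff averages.
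\end{thm}

This applies, for instance, to $\delta_n=1/\bigl(\log n\,(\log\log\log n)^{1+\eta}\bigr)$. The two theorems show that the threshold is the same for indicator functions and for every $L^p$ with $2\le p\le\infty$.

For $p<2$ the threshold depends on $p$. Jones and Wierdl \cite[Corollary 2.14]{JW} proved that the rate $(\log n)^{-1/p+\eta}$ forces a sequence to be pointwise bad for $L^p$. The exact condition is as follows.

\begin{thm}[The threshold below $L^2$]\label{thm:p}
Let $1<p<2$ and let $(\delta_n)$ be a rate. If
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\ \delta_n\,\frac{(\log n)^{1/(p-1)}}{\log\log n}=\infty,
\end{equation}
then every sequence with rate $(\delta_n)$ is pointwise bad for $L^p$. Otherwise, some sequence with rate $(\delta_n)$ is pointwise good for $L^p$.
\end{thm}

Finally we consider random sequences. Let $Y_n$ be independent $0$--$1$ valued random variables with $\E Y_n=\sigma_n$, and let $A^\omega$ be the set $\{n:Y_n(\omega)=1\}$ listed in increasing order. Bourgain \cite{Bo} proved that if $1<p\le2$ and $\sigma_n=(\log\log n)^B/n$ with $B>1/(p-1)$, then $A^\omega$ is almost surely pointwise good for $L^p$. Strong sweeping out was known for $\sigma_n=1/n$ \cite{JLW} and for $\sigma_n=(\log\log\log n)^{1-\eta}/n$ \cite{MRW}. We show that Bourgain's exponent is sharp.

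\begin{thm}[Random sequences]\label{thm:random}
Let $B,c_1,c_2>0$ and suppose that $c_1/n\le\sigma_n\le c_2(\log\log n)^B/n$ for all large $n$. If $B\le1$, then $A^\omega$ is almost surely strong sweeping out. If $1<p<2$ and $B<1/(p-1)$, then $A^\omega$ is almost surely pointwise bad for $L^p$.
\end{thm}

\section{Proof of the main results}

For a finite set $S$ we put $\Av_{n\in S}f_n=\frac1{\#S}\sum_{n\in S}f_n$. We write $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ is the distance from $\theta$ to $\Z$. Given a rate, we set
\[
\gamma_n=\frac{\delta_n}{\log(1/\delta_n)} .
\]
The function $\delta/\log(1/\delta)$ is increasing, so $(\gamma_n)$ is nonincreasing, and $\gamma_n<1$. At $\delta=K\log\log n/(\log n)^b$ this function is asymptotic to $K/(b(\log n)^b)$. Hence \eqref{eq:limsup} is equivalent to
\begin{equation}\label{eq:limsup2}
\limsup_{n\to\infty}\gamma_n^{p-1}\log n=\infty .
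\end{equation}

We begin with divergence. The proof in \cite{MRW} divides a torus into cubes and spends one average on each cube. We work on $\Z$ instead, with sums of well separated terms of the sequence, graded by the number of terms. These layers are analogous to the Hamming spheres used as test sets in coding theory \cite{FT}. Sumsets in which one summand at a time is replaced were used to prove sweeping out by Karagulyan \cite{Ka}.

Theorem~\ref{thm:sso} rests on three lemmas. The first is a standard transference by random translations; compare \cite{St,ABJLRW}.

\begin{lem}\label{lem:transfer}
Let $E,F\subset\Z$ and $\mathcal N\subset\mathbb N$ be finite and nonempty, and suppose that
\[
\max_{N\in\mathcal N}\Av_{n\in[N]}\one_E(y+a_n)\ge\beta\qquad\text{for all }y\in F.
\]
Then for every aperiodic system and every $0<\epsilon<1$ there is a set $E'$ such that
\[
\mu(E')\le\frac4\epsilon\cdot\frac{\#E}{\#F}
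\qquad\text{and}\qquad
\mu\Bigl\{x:\max_{N\in\mathcal N}\Av_{n\in[N]}\one_{E'}(T^{a_n}x)\ge\beta\Bigr\}\ge1-\epsilon .
\]
\end{lem}

\begin{proof}
Let $h$ be large and put $k=\lceil 2h/(\epsilon\,\#F)\rceil$. A given residue modulo $h$ is missed by $k$ independent random translates of $F$ with probability $(1-\#F/h)^k\le e^{-2/\epsilon}\le\epsilon/2$. So there is a set $\mathcal R$ of at most $k$ residues such that $\mathcal R+F$ misses at most $\epsilon h/2$ residues.

Take a Rokhlin tower of height $h$ and measure at least $1-\epsilon/4$. Let $E'$ be the union of the levels whose index lies in $\mathcal R+E$ modulo $h$. Then $\mu(E')\le k\,\#E/h$, which gives the first estimate for large $h$. The maximum is at least $\beta$ on every level with index in $\mathcal R+F$, except possibly the top $\max\{a_n:n\le\max\mathcal N\}$ levels. These have total measure below $\epsilon/4$ for large $h$.
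\end{proof}

Suppose now that \eqref{eq:rate} holds for $n\ge n_0$, and put $D_n=1+\lceil2/\gamma_n\rceil$. The sequence $(D_n)$ is nondecreasing. Since $\log(1+\delta_n)\ge\delta_n/2$, we have
\begin{equation}\label{eq:D}
D_n\le 4/\gamma_n,\qquad (1+\delta_n)^{D_n-1}\ge1/\delta_n .
\end{equation}
Call a finite set $S$ of integers $\ge n_0$ \emph{sparse} if $n-m\ge D_n$ whenever $m<n$ belong to $S$. Write $a(S)=\sum_{n\in S}a_n$.

\begin{lem}\label{lem:sums}
Distinct sparse sets $S$ have distinct sums $a(S)$.
\end{lem}

\begin{proof}
We argue as for Zeckendorf expansions. We claim that if $n=\max S$, then $a_n\le a(S)<a_{n+1}$. This is clear if $S=\{n\}$. Otherwise let $m$ be the second largest element of $S$. By induction on $\#S$, the monotonicity of the rate, and \eqref{eq:D},
\[
a(S)-a_n<a_{m+1}\le(1+\delta_n)^{-(n-m-1)}a_n\le\delta_na_n\le a_{n+1}-a_n .
\]
So $a(S)$ determines $\max S$. Subtracting the largest term and repeating, we recover $S$.
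\end{proof}

\begin{lem}\label{lem:layers}
Let $M\ge8$ be an integer and let $\cL\subset\mathbb N$ be finite. For each $l\in\cL$, suppose that $M^{l-1}\ge n_0$ and that $d_l$ is an integer with $D_{M^l}\le d_l\le M^{l-1}$. Then there are pairwise disjoint, finite, nonempty sets of integers $E$, $F_l^-$, $F_l^+$ $(l\in\cL)$ such that
\begin{align}
\#F_l^-&\ge\frac{\#E}{2Md_l}, &
\Av_{n\in[M^l]}\one_E(y+a_n)&\ge1-\frac4M\quad\text{for }y\in F_l^-,\label{eq:minus}\\
\#F_l^+&\ge2d_l\,\#E, &
\Av_{n\in[M^l]}\one_E(y-a_n)&\ge\frac1{Md_l}\quad\text{for }y\in F_l^+.\label{eq:plus}
\end{align}
\end{lem}

\begin{proof}
Let $\cS_l(r)$ be the family of $r$-element sets of integers in $(2M^{l-1},M^l]$ whose elements differ pairwise by at least $d_l$. Put $r_l=\lfloor M^{l-1}/d_l\rfloor\ge1$. If $r\le r_l$ and $S\in\cS_l(r)$, the number of $n$ with $S\cup\{n\}\in\cS_l(r+1)$ is at least
\begin{equation}\label{eq:insert}
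M^l-2M^{l-1}-2d_lr_l\ge(M-4)M^{l-1}.
\end{equation}
In particular $\cS_l(r)\neq\emptyset$ for $r\le r_l+1$. Counting the pairs $(S,n)$ in two ways gives
\begin{equation}\label{eq:double}
(M-4)M^{l-1}\le\frac{(r+1)\,\#\cS_l(r+1)}{\#\cS_l(r)}\le M^l\qquad(0\le r\le r_l).
\end{equation}

Let $E$ be the set of all sums $\sum_{l\in\cL}a(S_l)$ with $S_l\in\cS_l(r_l)$ for every $l$. Define $F_l^\pm$ in the same way, with $r_l$ replaced by $r_l\pm1$ for this one value of $l$. Every union $\bigcup_l S_l$ that occurs is sparse, because the interval $(2M^{l-1},M^l]$ is at distance at least $M^{l-1}\ge d_l$ from the earlier intervals. By Lemma~\ref{lem:sums}, the sets $E$, $F_l^\pm$ are pairwise disjoint and
\[
\frac{\#F_l^\pm}{\#E}=\frac{\#\cS_l(r_l\pm1)}{\#\cS_l(r_l)} .
\]
The bounds on $\#F_l^\pm$ now follow from \eqref{eq:double}, since $r_l\ge M^{l-1}/(2d_l)$ and $r_l+1\le2M^{l-1}/d_l$. The bound on the average in \eqref{eq:minus} follows from \eqref{eq:insert}. If $y\in F_l^+$, then $y-a_n\in E$ for each of the $r_l+1\ge M^{l-1}/d_l$ elements $n$ of its set $S_l$. This gives \eqref{eq:plus}.
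\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sso}]
Fix $M\ge8$ and take $d_l=D_{M^l}$. Since $(\gamma_n)$ is nonincreasing, \eqref{eq:series} gives $\sum_l\gamma_{M^l}=\infty$, and so $\sum_l1/d_l=\infty$. The indices with $d_l>M^{l-1}$ contribute a finite amount to this sum. We can therefore apply Lemma~\ref{lem:layers} with both $\min\cL$ and $\sum_{l\in\cL}1/d_l$ as large as we please. For $F=\bigcup_lF_l^-$, the ratio $\#F/\#E$ is then as large as we please.

Fix an aperiodic system and $0<\epsilon<1$. As $M$ was arbitrary, Lemma~\ref{lem:transfer} lets us choose inductively integers $1=N_0<N_1<\cdots$ and sets $E_1,E_2,\dots$ such that $\mu(E_k)<\epsilon2^{-k}/N_{k-1}$ and
\begin{equation}\label{eq:Ek}
\max_{N_{k-1}<N\le N_k}\Av_{n\in[N]}\one_{E_k}(T^{a_n}x)\ge1-2^{-k}
\end{equation}
outside a set of measure at most $2^{-k}$. The sets $\widetilde E_k=E_k\setminus\bigcup_{j>k}E_j$ are pairwise disjoint. The points $x$ with $T^{a_n}x\in\bigcup_{j>k}E_j$ for some $n\le N_k$ form a set of measure at most $2^{-k}$. By the Borel--Cantelli lemma, for almost every $x$ and all large $k$, \eqref{eq:Ek} holds with $\widetilde E_k$ in place of $E_k$.

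Let $E$ be the union of the $\widetilde E_k$ with $k$ even. Then $\mu(E)<\epsilon$. The even $k$ give upper limit $1$, and the odd $k$ give lower limit $0$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:p}]
Condition \eqref{eq:limsup2} implies
\begin{equation}\label{eq:limsup3}
\limsup_{N\to\infty}\gamma_N^{p-1}\log(N\gamma_N)=\infty .
\end{equation}
Given $N$, put $d=D_N$ and apply Lemma~\ref{lem:layers} with $M=8$, all $d_l=d$, and
\[
\cL=\{l:\max(d,n_0)\le8^{l-1}\le N/8\}.
\]
By \eqref{eq:D}, $\#\cL\ge\log_8(N\gamma_N)-O(1)$. So by \eqref{eq:limsup3} we can make $d^{p-1}/\#\cL$ arbitrarily small.

Apply Lemma~\ref{lem:transfer} to the sets $-E$ and $-\bigcup_lF_l^+$, with $\beta=1/(8d)$ and $\epsilon=2^{-k}$. Put $f_k=8dk\,\one_{E'}$. Then $\sup_m\Av_{n\in[m]}f_k(T^{a_n}x)\ge k$ outside a set of measure at most $2^{-k}$, and
\[
\|f_k\|_p^p\le(8k)^p\,2^{k+1}\,d^{p-1}/\#\cL .
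\]
Choose $N$ so that $\|f_k\|_p\le2^{-k}$. Then $f=\sum_kf_k$ is a nonnegative function in $L^p$ whose averages along $(a_n)$ are unbounded almost everywhere.
\end{proof}

\begin{remark}
The deduction from \eqref{eq:limsup3} works for $p=1$ too. Thus every sequence with a rate satisfying $\limsup_n n\delta_n/\log n=\infty$ is pointwise bad for $L^1$. An example is $\lfloor\exp((\log n)^c)\rfloor$ with $c>2$.
\end{remark}

We turn to the good sequences. They are built from blocks, each a union of $J$ arithmetic progressions of length $J$. Consecutive elements of a block will have ratio at least $1+\log J/(16J^2)$. The differences of the progressions themselves form a progression with a random step, and this gives exponential sums of size $O(1/J)$ at most frequencies. The bound obtained from independent choices, as in \cite{Bo}, is larger by a factor $\sqrt{\log J}$, which we cannot afford. The remaining frequencies do no harm, because each of them is exceptional at few scales.

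We need two more lemmas. The first positions the progressions.

\begin{lem}\label{lem:pack}
Let $J=4^L$ with $L\ge1$. There are real numbers $b_1,\dots,b_J$ such that the $J^2$ numbers $b_j+z$, where $j\in[J]$ and $z\in\{0,\dots,J-1\}$, are distinct, lie in $[2J,J^2]$, and have consecutive ratios at least $1+\frac{\log J}{8J^2}$.
\end{lem}

\begin{proof}
For $k\in[L]$ put $q_k=\lceil J/(2^kL)\rceil$. Since $2^kL\le J$, we have $J/L\le2^kq_k\le2J/L$. The set $\Gamma_k=[2^kJ,2^{k+1}J)\cap q_k^{-1}\Z$ splits into $2^kq_k$ progressions of length $J$ and difference $1$. So $\bigcup_k\Gamma_k\subset[2J,J^2]$ contains $J$ disjoint such progressions. If $y\in\Gamma_k$, every larger element of the union is at least $y+1/q_k$. Finally,
\[
\frac1{q_ky}\ge\frac1{2^{k+1}q_kJ}\ge\frac L{4J^2}\ge\frac{\log J}{8J^2}.\qedhere
\]
\end{proof}

The second is a form of the Salem--Zygmund estimate \cite{SZ}.

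\begin{lem}\label{lem:SZ}
Consider $m$ random trigonometric polynomials on one probability space. Suppose each has the form $\sum_k\bigl(e(X_k\theta)-\E e(X_k\theta)\bigr)$, with at most $n$ independent random variables $X_k$ taking values in $[A]$. Let $\Theta\subset\mathbb R$ be finite and nonempty. With positive probability, all the polynomials are bounded by $C\sqrt{n\log(2mnA)}$ everywhere and by $C\sqrt{n\log(2m\,\#\Theta)}$ on $\Theta$. Here $C$ is absolute.
\end{lem}

\begin{proof}
By Hoeffding's inequality, a given polynomial has modulus above $\lambda\sqrt n$ at a given point with probability at most $4e^{-\lambda^2/4}$. Take one union bound over $\Theta$ and another over the multiples of $1/(nA)$ in $[0,1)$. The derivatives are bounded by $4\pi nA$, so passing from these multiples to all $\theta$ costs at most $4\pi$.
\end{proof}

From now on, either $p=2$ and the series \eqref{eq:series} converges, or $1<p<2$ and \eqref{eq:limsup2} fails. The letter $C$ denotes constants that may depend on the rate, on $p$, and on the function $\psi$ introduced below, but not on $l$, $J$ or $\theta$.

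\paragraph{The parameters.}
If $p=2$, put $g_l=\max_{0\le k\le l}2^{(k-l)/10}\gamma_{2^k}$. This sequence is summable because $(\gamma_{2^k})$ is. If $p<2$, put $g_l=Kl^{-1/(p-1)}$ with a large constant $K$. In both cases $g_l\to0$, and for large $l$ we have $\gamma_{2^l}\le g_l$ and $2^{-1/10}g_l\le g_{l+1}\le g_l$.

Let $J_l$ be the largest power of $4$ with $48J_l^2g_l\le1$. Then $J_l^{-2}$ is comparable to $g_l$, so
\begin{equation}\label{eq:Jsum}
\sum_lJ_l^{-2}<\infty\quad\text{if }p=2,\qquad\qquad J_l^2\asymp l^{1/(p-1)}\quad\text{if }p<2 .
\end{equation}
We can fix $l_0$ so large that, for $l\ge k\ge l_0$,
\begin{equation}\label{eq:J}
16\le J_k\le J_l\le4\cdot2^{(l-k)/20}J_k,\qquad J_l^{10}\le2^l,\qquad \delta_{2^l}\le\frac{\log J_l}{16J_l^2}.
\end{equation}
For the last inequality, note that the increasing function $\delta/\log(1/\delta)$ is at least $1/(48J_l^2)\ge\gamma_{2^l}$ at $\delta=\log J_l/(16J_l^2)$.

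Put $G_k=2^{2^k}$. When $l\ge l_0$ is understood, we write
\[
J=J_l,\qquad t=t_l=2^l/J^2,\qquad Q=(J^2)!,\qquad \kappa=4\log_2J,\qquad U=JQG_{l-\kappa}.
\]
These are integers, and $Q$ and $\kappa$ depend only on $J$. By \eqref{eq:J} we have $t\ge J^8$ and $\sum_{l_0\le k\le l}t_k\le Ct_l$. Also $t_{l-1}\ge t_l/2$ for $l>l_0$. Since $\log_2G_{l-\kappa}=t/J^2\ge J^6\ge\log_2(JQ)$, we get
\begin{equation}\label{eq:U}
\log_2U\le2t/J^2 .
\end{equation}

Split $\mathbb N$ into consecutive intervals $\cI_{l_0},\cI_{l_0+1},\dots$ with $\#\cI_l=t_l$. Put $H_1=G_{l_0}$, and $H_{i+1}=J_l^8H_i$ for $i\in\cI_l$. Let $A=\max_{i\in\cI_l}H_{i+1}$. The bounds on $t_k$, together with $t\log J=o(2^l)$, give
\begin{equation}\label{eq:H}
U\le2^t\le H_i\quad(i\in\cI_l),\qquad \log A\le Ct\log J,\qquad JA\le CG_l .
\end{equation}

\paragraph{The sequence.}
Take $b_1,\dots,b_J$ from Lemma~\ref{lem:pack}. For $i\in\cI_l$ and $j\in[J]$ we shall choose integers $c_i\in[U]$ and $\xi_{ij}\in[H_i]$. For integers $z$ with $-J\le z\le2J$, put
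\[
y_{ijz}=\lfloor J^5H_ib_j\rfloor+z\,(J^5H_i+jc_i),\qquad x_{ijz}=y_{ijz}+\xi_{ij}.
\]
Since $c_i\le H_i$ and $2J\le b_j\le J^2$, we have $0<y_{ijz}<x_{ijz}\le H_{i+1}$. The \emph{$i$-th block} consists of the numbers $x_{ijz}$ with $j\in[J]$ and $0\le z<J$. For these,
\[
0\le x_{ijz}-J^5H_i(b_j+z)\le2J^2H_i\le J^{-4}\cdot J^5H_i(b_j+z).
\]
So the block has $J^2$ distinct elements, lies in $[2H_i,H_{i+1}]$, and has consecutive ratios at least
\[
\Bigl(1+\frac{\log J}{8J^2}\Bigr)\big/\bigl(1+J^{-4}\bigr)\ge1+\frac{\log J}{16J^2}\ge1+\delta_{2^l}.
\]
Put $a_n=2^n$ for $n\le2^{l_0}$, and continue by listing the elements of the blocks in increasing order. The blocks with $i\in\cI_l$ supply exactly the terms with $2^l<n\le2^{l+1}$. Hence $(a_n)$ has rate $(\delta_n)$, however $c_i$ and $\xi_{ij}$ are chosen.

To make the choice, write $u_H(\theta)=\Av_{n\in[H]}e(n\theta)$, and recall that
\begin{equation}\label{eq:u}
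|u_H(\theta)|\le\frac1{H\|\theta\|},\qquad|1-u_H(\theta)|\le2\pi H\|\theta\| .
\end{equation}
First let the $c_i$, $i\in\cI_l$, be independent and uniform in $[U]$. We have $\log(2tU)\le Ct/J^2$ by \eqref{eq:U} and $t\ge J^8$. So Lemma~\ref{lem:SZ} lets us fix the $c_i$ with
\begin{equation}\label{eq:c}
\bigl|\Av_{i\in\cI_l}e(c_i\theta)-u_U(\theta)\bigr|\le C/J\qquad\text{for all }\theta .
\end{equation}
Next let the $\xi_{ij}$ be independent and uniform in $[H_i]$. For an initial segment $I$ of $\cI_l$ and $-J\le z\le2J$, put
\[
\Delta_{I,z}(\theta)=\frac1{tJ}\sum_{i\in I}\sum_{j\in[J]}\bigl(e(x_{ijz}\theta)-e(y_{ijz}\theta)u_{H_i}(\theta)\bigr).
\]
Apply Lemma~\ref{lem:SZ} with $n=tJ$, $m\le4tJ$ and $\Theta=\{k/Q:k\in[Q]\}$. By \eqref{eq:H} and \eqref{eq:U}, the two logarithms in the lemma are at most $Ct\log J$ and $Ct/J^2$. So we can fix the $\xi_{ij}$ such that every $|\Delta_{I,z}|$ is at most $C\sqrt{(\log J)/J}$ everywhere and at most $C/J$ on $\Theta$. The derivative of $\Delta_{I,z}$ is bounded by $4\pi A\le CG_l/J$. Therefore
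\begin{equation}\label{eq:xi}
|\Delta_{I,z}(\theta)|\le CJ^{-1/3}\ \text{ for all }\theta,\qquad
|\Delta_{I,z}(\theta)|\le C/J\ \text{ if }\|Q\theta\|\le1/G_l .
\end{equation}
This completes the construction.

\paragraph{The exponential sums.}
To avoid losing a logarithm, we smooth each progression. Fix a $C^2$ function $\psi\ge0$ supported in $[-1,2]$ and a number $s\in[0,1]$. Let $I_l$ consist of the first $\lfloor st\rfloor$ elements of $\cI_l$. Define
\begin{align*}
P_l(\theta)&=\frac1{tJ^2}\sum_{i\in I_l}\sum_{j\in[J]}\sum_{z\in\Z}\psi(z/J)\,e(x_{ijz}\theta),\\
V_l(\theta)&=\Bigl(\frac1J\sum_{z\in\Z}\psi(z/J)\Bigr)\frac1t\sum_{i\in I_l}u_{H_i}(\theta),
\qquad\qquad R_l=P_l-V_l .
\end{align*}

\begin{lem}\label{lem:fourier}
We have $|R_l(\theta)|\le CJ^{-1/3}$ for all $\theta$. Moreover, $|R_l(\theta)|\le C/J$ unless
\begin{equation}\label{eq:exc}
1/G_l<\|Q\theta\|<1/G_{l-\kappa}.
\end{equation}
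\end{lem}

\begin{proof}
By \eqref{eq:u} and $0<y_{ijz}\le H_{i+1}$,
\[
|e(y_{ijz}\theta)-1|\,|u_{H_i}(\theta)|\le C\min\Bigl(1,\ H_{i+1}\|\theta\|,\ \frac1{H_i\|\theta\|}\Bigr).
\]
Since $H_{i+1}\ge2H_i$, the sum of the right side over all $i$ is bounded. Hence
\[
\Bigl|R_l(\theta)-\frac1J\sum_z\psi(z/J)\Delta_{I_l,z}(\theta)\Bigr|\le\frac Ct .
\]
With \eqref{eq:xi}, this proves the first assertion, and also the second when $\|Q\theta\|\le1/G_l$.

Suppose now that $\|Q\theta\|\ge1/G_{l-\kappa}=JQ/U$. Every $r\in[J^2]$ divides $Q$, so $\|r\theta\|\ge J/U$. Taking $r=1$ and using $H_i\ge U$, we get $|V_l(\theta)|\le C/J$. From \eqref{eq:u} and \eqref{eq:c} we get
\begin{equation}\label{eq:small}
\bigl|\Av_{i\in\cI_l}e(rc_i\theta)\bigr|\le C/J\qquad(0<|r|\le J^2).
\end{equation}

It remains to bound $P_l(\theta)$. Put $w(\alpha)=(1+J\|\alpha\|)^{-2}$. Summing by parts twice shows that $\bigl|\frac1J\sum_z\psi(z/J)e(z\alpha)\bigr|\le Cw(\alpha)$. Therefore
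\[
|P_l(\theta)|\le\frac CJ\,\Av_{i\in\cI_l}\sum_{j\in[J]}w(J^5H_i\theta+jc_i\theta).
\]
Given real $\alpha$ and $\beta$, let $j_0\in[J]$ minimize $\|\beta+j\alpha\|$. Then $\|(j-j_0)\alpha\|\le2\|\beta+j\alpha\|$ for all $j\in[J]$, so $w(\beta+j\alpha)\le4w((j-j_0)\alpha)$. This removes the dependence on $H_i$:
\begin{equation}\label{eq:P}
|P_l(\theta)|\le\frac CJ\sum_{|k|<J}\Av_{i\in\cI_l}w(kc_i\theta).
\end{equation}

Let $0<|k|<J$. Expanding the square and using \eqref{eq:small}, we find for every $\beta$ that
\[
\Av_{i\in\cI_l}|u_J(kc_i\theta-\beta)|^2\le\frac1J\sum_{|h|<J}\bigl|\Av_{i\in\cI_l}e(hkc_i\theta)\bigr|\le\frac CJ .
\]
Now $|u_J(\alpha)|\ge2/\pi$ for $\|\alpha\|\le1/(2J)$. So any arc of length $1/J$ contains $kc_i\theta$ for a proportion at most $C/J$ of the indices $i$. Divide the circle into $J$ such arcs. The suprema of $w$ over these arcs have bounded sum, and hence $\Av_{i\in\cI_l}w(kc_i\theta)\le C/J$. The term $k=0$ in \eqref{eq:P} equals $1$. Thus $|P_l(\theta)|\le C/J$.
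\end{proof}

Given a dynamical system, we let a trigonometric polynomial $W(\theta)=\sum_nw_ne(n\theta)$ act on functions by $Wf=\sum_nw_n\,f\circ T^n$.

\begin{lem}\label{lem:reduce}
Let $f\in L^1$ be nonnegative, and let $\bar f$ be the limit of its Birkhoff averages. Suppose that $R_lf\to0$ a.e.\ for every choice of $\psi$ and $s$. Then $\Av_{n\in[N]}f(T^{a_n}x)\to\bar f(x)$ a.e.
\end{lem}

\begin{proof}
By Birkhoff's theorem $V_lf\to s\bar f\int\psi$ a.e., so $P_lf$ has the same limit. Put $N_{l,s}=2^l+\lfloor st_l\rfloor J_l^2$, so that $N_{l,s}\sim(1+s)2^l$. If $\psi$ is replaced by $\one_{[0,1)}$, then $P_lf$ becomes
\[
2^{-l}\sum_{2^l<n\le N_{l,s}}f\circ T^{a_n}.
\]
We can squeeze $\one_{[0,1)}$ between two admissible functions $\psi$ whose integrals are as close to $1$ as we like. Since $f\ge0$, the displayed expression tends to $s\bar f$ a.e.

Taking $s=1$ and summing over the dyadic intervals, we see that the averages along $(a_n)$ tend to $\bar f$ along $N=2^l$. Hence they tend to $\bar f$ along $N=N_{l,s}$, a.e.\ and for all rational $s\in[0,1]$ simultaneously. For fixed $m$, consecutive numbers of the form $N_{l,k/m}$ have ratio at most $1+1/m+o(1)$. As $f\ge0$ and $m$ is arbitrary, the full sequence of averages converges to $\bar f$.
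\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Fix $\theta$ and a power $J$ of $4$. Condition \eqref{eq:exc} says that $2^{l-\kappa}<\log_2(1/\|Q\theta\|)<2^l$. So it holds for at most $\kappa=4\log_2J$ of the indices $l$ with $J_l=J$. By Lemma~\ref{lem:fourier} and \eqref{eq:Jsum},
\[
\sum_{l\ge l_0}|R_l(\theta)|^2\le C\sum_{l\ge l_0}J_l^{-2}+C\sum_{J\in\{4,16,64,\dots\}}J^{-2/3}\log J\le C .
\]
By the spectral theorem, $\sum_l\|R_lf\|_2^2\le C\|f\|_2^2$. Hence $R_lf\to0$ a.e.\ for every $f\in L^2$, and Lemma~\ref{lem:reduce} and linearity finish the proof.
\end{proof}

For $p<2$ we also use the square function of Jones, Ostrovskii and Rosenblatt \cite{JOR}. For a system with transformation $S$ and integers $N_1<N_2<\cdots$, it is
\[
\Bigl(\sum_k\bigl|\Av_{n\in[N_{k+1}]}f\circ S^n-\Av_{n\in[N_k]}f\circ S^n\bigr|^2\Bigr)^{1/2}.
\]
They proved that it is bounded on $L^2$ and of weak type $(1,1)$, with absolute constants. By interpolation it is bounded on $L^p$, $1<p<2$, with a constant depending only on $p$. We combine this with the bootstrap argument of Nagel, Stein and Wainger \cite{NSW}.

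\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:p}]
By Lemma~\ref{lem:reduce}, it suffices to show that $R_lf\to0$ a.e.\ for $f\in L^p$. Put
\[
W_l(\theta)=u_{G_{l-\kappa-1}}(Q\theta)-u_{G_{l+1}}(Q\theta),\qquad Z_l=R_l(1-W_l).
\]
If \eqref{eq:exc} holds, then \eqref{eq:u} and $G_{k+1}=G_k^2$ give $|1-W_l(\theta)|\le C/G_{l-\kappa-1}\le C/J$. By Lemma~\ref{lem:fourier}, $Z_l$ therefore has norm at most $C/J$ on $L^2$. Both $Z_l$ and $R_l$ have norm at most $C$ on $L^1$. By the Riesz--Thorin theorem,
\begin{equation}\label{eq:RT}
\|Z_lf\|_p^p\le CJ^{-2(p-1)}\|f\|_p^p,\qquad\|R_lf\|_p^p\le CJ^{-2(p-1)/3}\|f\|_p^p .
\end{equation}

We first treat $Z_lf$. Let $f_l=f\cdot\one_{\{|f|^{p-1}\le l\}}$. By \eqref{eq:Jsum},
\begin{align*}
\sum_l\|Z_lf_l\|_2^2&\le C\int|f|^2\sum_{l\ge\max(1,|f|^{p-1})}l^{-1/(p-1)}\,d\mu\le C\|f\|_p^p,\\
\sum_l\|Z_l(f-f_l)\|_1&\le C\int|f|\cdot\#\{l\ge1:l<|f|^{p-1}\}\,d\mu\le C\|f\|_p^p .
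\end{align*}
So $Z_lf\to0$ a.e.

To treat $R_lW_lf$, fix a value $J$ of the sequence $(J_l)$ and let $\Lambda=\{l\ge l_0:J_l=J\}$. By \eqref{eq:Jsum}, $\#\Lambda\le CJ^{2(p-1)}$. Hence \eqref{eq:RT} gives
\begin{equation}\label{eq:Zmax}
\bigl\|\max_{l\in\Lambda}|Z_lf|\bigr\|_p\le C\|f\|_p .
\end{equation}
The polynomial $W_l$ is the sum of the $\kappa+2$ differences $u_{G_k}(Q\theta)-u_{G_{k+1}}(Q\theta)$ with $l-\kappa-1\le k\le l$. So the square function inequality for $S=T^Q$ and $N_k=G_k$ gives
\begin{equation}\label{eq:Wsq}
\Bigl\|\Bigl(\sum_{l\in\Lambda}|W_lf|^2\Bigr)^{1/2}\Bigr\|_p\le C\log J\,\|f\|_p .
\end{equation}

Let $K_J<\infty$ be the norm of $f\mapsto\max_{l\in\Lambda}|R_lf|$ on $L^p$. Consider the map $(h_l)_{l\in\Lambda}\mapsto(R_lh_l)_{l\in\Lambda}$. The operators $P_l$ and $V_l$ are positive. So, with $h=\max_l|h_l|$,
\[
|R_lh_l|\le(P_l+V_l)h=R_lh+2V_lh .
\]
By the maximal ergodic theorem, the map has norm at most $K_J+C$ on $L^p(\ell^\infty)$. By \eqref{eq:RT}, it has norm at most $CJ^{-2(p-1)/(3p)}$ on $L^p(\ell^p)$. By the Riesz--Thorin theorem for mixed norms \cite{BP}, its norm on $L^p(\ell^2)$ is at most the first bound to the power $1-p/2$ times the second to the power $p/2$. With \eqref{eq:Wsq}, this yields
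\begin{equation}\label{eq:boot}
\bigl\|\max_{l\in\Lambda}|R_lW_lf|\bigr\|_p\le C(K_J+C)^{1-p/2}J^{-(p-1)/3}\log J\,\|f\|_p .
\end{equation}
Adding \eqref{eq:Zmax}, we get $K_J\le C+C(K_J+C)^{1-p/2}$, so $K_J$ is bounded independently of $J$. The right side of \eqref{eq:boot} is therefore summable over the powers $J$ of $4$. Hence $R_lW_lf\to0$ a.e., and so $R_lf=Z_lf+R_lW_lf\to0$ a.e.
\end{proof}

It remains to treat random sequences. As in \cite{MRW}, we remove the few terms that lie too close to their successors. For large $x$ put
\[
\rho(x)=\frac1{(\log x)^B\log\log\log x}.
\]

\begin{lem}\label{lem:thin}
Under the hypothesis of Theorem~\ref{thm:random}, almost surely $A^\omega$ has a subsequence of relative density $1$ with rate $(\rho(n))$.
\end{lem}

\begin{proof}
Let $m(x)=\sum_{n\le x}\sigma_n$. Then $m(x)\ge(c_1+o(1))\log x$. By the strong law of large numbers, $\sum_{n\le x}Y_n\sim m(x)$ almost surely.

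Put $\eta(v)=2\rho(\log v)$ and fix a large $v_0$. Call a pair of integers $v_0\le v<v'$ \emph{close} if $v'<(1+\eta(v))v$. The integers forming a close pair with a large $n$ lie within $n\,\eta(n/2)$ of $n$. The sum of their selection probabilities is therefore
\begin{equation}\label{eq:partners}
O\bigl(\eta(n/2)(\log\log n)^B\bigr)=o(1).
\end{equation}
Let $\Pi(x)$ be the sum of $Y_vY_{v'}$ over the close pairs with $v\le x$. By \eqref{eq:partners}, $\E\Pi(x)=o(m(x))$. Disjoint pairs give independent terms, so \eqref{eq:partners} also shows that $\operatorname{Var}\Pi(x)=O(\E\Pi(x))$.

Let $x_k$ be the least integer with $m(x_k)\ge2^k$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $|\Pi(x_k)-\E\Pi(x_k)|\le2^{3k/4}$ for all large $k$. Since $\Pi$ is nondecreasing, $\Pi(x)=o(m(x))$ almost surely.

Delete from $A^\omega$ the terms below $v_0$ and the smaller member of every close pair contained in $A^\omega$. The remaining sequence $(a_n')$ has relative density $1$, and $a'_{n+1}/a'_n\ge1+\eta(a'_n)$. Since $n\sim m(a_n')$, we have $\log a_n'\le2n/c_1$ for large $n$. Hence $\eta(a_n')\ge2\rho(2n/c_1)\ge\rho(n)$ for large $n$.
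\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
If $B\le1$, the rate $(\rho(n))$ satisfies \eqref{eq:series}, so the subsequence in Lemma~\ref{lem:thin} is strong sweeping out. If $1<p<2$ and $B<1/(p-1)$, this rate satisfies \eqref{eq:limsup}. The proof of Theorem~\ref{thm:p} then gives, in each aperiodic system, a nonnegative $f\in L^p$ whose averages along the subsequence are unbounded a.e. Both properties pass from a subsequence of relative density $1$ to the whole sequence.
\end{proof}

\section{Open problems}

Theorems~\ref{thm:sso}--\ref{thm:p} determine the threshold for every $p>1$. For $p=1$ we have only the sufficient condition in the remark above. In the other direction, Christ \cite{C} constructed sequences of arbitrarily fast polynomial growth which are pointwise good for $L^1$. Whether the sequences of \cite{DMW} are good for $L^1$ is asked in that paper.

\begin{problem}
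Is there a sequence which is pointwise good for $L^1$ and satisfies
\[
n\Bigl(\frac{a_{n+1}}{a_n}-1\Bigr)\to\infty\,?
\]
\end{problem}

The proof of Theorem~\ref{thm:good} relies on the arithmetic structure of the blocks. We do not know whether independent selection reaches the same threshold.

\begin{problem}
Let $\sigma_n=\log\log n\,(\log\log\log n)^{1/2}/n$. Is $A^\omega$ almost surely pointwise good for $L^2$, or at least for $L^\infty$?
\end{problem}

\end{document}
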